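# Two-component Camassa–Holm systems with nonlinearity of arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hone, Novikov and Wang gave a list of integrable two-component systems of Camassa–Holm type with quadratic and cubic nonlinearities. We study systems with the same linear part and no restriction on the degree. If there is one higher symmetry, then any nonlinearity of degree $N\ge4$ must contain a monomial with at least $N-1$ derivatives. For at most two derivatives per monomial we classify the non-triangular systems completely when quadratic terms are absent, and assuming a symmetry of even order when they are present. The cubic list turns out to be longer than the earlier one. We also construct an integrable quintic system whose cubic truncation is not integrable.

## 1 Introduction

Many integrable non-evolutionary equations have been found since the work of Camassa and Holm [1]. Novikov [2] classified scalar equations of this kind using the perturbative symmetry approach [3], and two-component examples were studied in [4, 5]. Hone, Novikov and Wang [6] applied the same approach to the systems
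$$m_t=F:=u_x+f,\qquad n_t=G:=v_x+g,\qquad m=u-u_x,\quad n=v+v_x,\tag{1}$$
where $f,g$ consist of quadratic and cubic terms in $u,v$ and their first two derivatives. Writing $D=D_x$, the six systems in their list belong to the families
$$f=D[aum+bv(u+m)+\alpha uvm],\qquad g=D[bvn+au(v+n)+\alpha uvn],\tag{2}$$
$$f=(a+\alpha v)D(um)+bvD(u+m),\qquad g=(b+\alpha u)D(vn)+auD(v+n).\tag{3}$$

Whether higher degrees can occur was considered by Hay, Hone, Novikov and Wang [7]. They excluded degrees above three in a four-parameter family of homogeneous scalar equations, and suggested that the same bound should hold for multi-component systems. The classifications in [8, 9] concern other classes of equations. We know of no classification result for (1) beyond degree three.

In this paper $f,g$ may have any degree and any order, and may be infinite series. The *weight* of a monomial is the total number of $x$-derivatives in it, so (2) and (3) have weight at most two. We prove the following.

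* If (1) has a higher symmetry and weight at most $w$, then its degree is at most $\max(3,w+1)$ (Theorem 1).
* In weight at most two, the non-triangular integrable systems without quadratic terms form four families (Theorem 2). This extends Theorem 3 of [6] to all degrees in this weight, and supplies systems missing from it.
* In the same weight, (2) and (3) are the only non-triangular systems of any degree that have quadratic terms and an even symmetry (Theorem 3).
* There is an integrable second order system of degree five (Theorem 4). Thus the bound suggested in [7] holds for (1) in weight two, but fails in general.

Section 2 sets up the integrability test. The vanishing of resonant amplitudes goes back to Zakharov and Schulman [10], and Lemma 3(b) uses an argument of Sanders and Wang [11]. Degenerate limits of amplitudes were used for relativistic Lagrangians in [12]. Here we take limits towards the kernels of $1\mp D$. Section 3 contains the classification. Section 4 gives symmetries for all the listed systems and constructs the quintic one.

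## 2 Integrability test: resonant amplitudes

### 2.1 Symmetries and symbols

Throughout, $f,g$ are formal sums of homogeneous differential polynomials over $\mathbb C$ of degrees $2,3,\dots$. The system is *triangular* if $f$ does not involve $v$ or $g$ does not involve $u$. We put $u^+=u$, $u^-=v$, $f^+=f$, $f^-=g$. The evolutionary form of (1) is
$$K=\big((1-D)^{-1}F,\ (1+D)^{-1}G\big),$$
with dispersion laws $\omega_\pm(k)=k/(1\mp k)$.

As in [3, 6], quasi-local polynomials are built from $u,v$ using sums, products, $D$ and $(1\pm D)^{-1}$. A *symmetry* is a formal sum $S=S_1+S_2+\cdots$ of homogeneous quasi-local vector fields with $[K,S]=0$. We denote its time by $\tau$. Since $\omega_+\ne\omega_-$, the linear part $S_1$ is diagonal, with rational symbols $\Omega_\pm(k)$.

**Definition.** A symmetry is *higher* if both $\Omega_\pm$ have a pole of order at least two at infinity. It is *even* if $\Omega_+=\Omega$ is a polynomial of positive even degree and $\Omega_-(k)=-\Omega(-k)$. The system is *integrable* if it has infinitely many linearly independent higher symmetries.

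Fix signs $\sigma,\sigma_1,\dots,\sigma_N$ and wave numbers $k_1,\dots,k_N$. Let
$$e_i=\varepsilon_i\exp\big(k_ix+\omega_{\sigma_i}(k_i)t\big),\qquad \varepsilon_i^2=0.$$
The *symbol* $V$ of $f^\sigma$ is the coefficient of $e_1\cdots e_N$ obtained on substituting $u^\pm=\sum_{\sigma_i=\pm}e_i$. It is a polynomial whose degree is the largest weight among the corresponding monomials. Bracketing with $S_1$ multiplies symbols, up to sign, by
$$\Gamma_\Omega=\sum_{i=1}^N\Omega_{\sigma_i}(k_i)-\Omega_\sigma(k_1+\dots+k_N).$$
For a higher symmetry and $N\ge2$ this is not identically zero. Considering the term of lowest degree gives the following principle.

**(R)** *A vector field with rational symbols vanishes if it commutes with a higher symmetry and has no constant or linear terms.*

### 2.2 Resonances

Set $\sigma_0=-\sigma$, $k_0=-(k_1+\dots+k_N)$ and $y_i=\sigma_i-k_i$. We call the indices $0,\dots,N$ *legs*. Then $\omega_{\sigma_i}(k_i)=y_i^{-1}-\sigma_i$, so
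$$\sum_{i=0}^Ny_i=c:=\sum_{i=0}^N\sigma_i,\qquad \Gamma_\omega=\sum_{i=0}^N\frac1{y_i}-c .$$
Note that $c=0$ forces $N$ to be odd. Let $R=y_0\cdots y_N\,\Gamma_\omega$, a polynomial in $k_1,\dots,k_N$.

For $N=2$ and $\sigma=+$, write $k$ for wave numbers of $u$ and $l$ for those of $v$. Up to sign, $R$ for the terms $uu$, $uv$, $vv$ is respectively
$$k_1k_2(k_1+k_2-2),\qquad l(k+l)(k-2),\qquad 2(l_1^2+l_1l_2+l_2^2)+3l_1l_2(l_1+l_2).\tag{4}$$
The last polynomial is irreducible, being a sum of coprime forms of consecutive degrees. For $(N,c)=(3,0)$ we have $R=\pm(y_1+y_2)(y_1+y_3)(y_2+y_3)$. All other cases with $N\ge3$ will be called *regular*.

**Lemma 1.** *In a regular case $R$ is irreducible, and for a higher symmetry $\Gamma_\Omega$ does not vanish identically on $R=0$.*

**Proof:** If $R$ factorized, the closure of $R=0$ in $\mathbb P^N$ would have a singular locus of dimension at least $N-2$. We check that the singular locus is smaller.

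At a singular point with all $y_i\neq0$, the $y_i^2$ are all equal. This gives finitely many points if $c\ne0$. If $c=0$ it gives finitely many lines, and then $N\ge5$. If one $y_i$ vanishes on $R=0$, then so does a second one, $y_j$. Unless a third vanishes, $dR$ is a nonzero multiple of $dy_i+dy_j$ there. The points with three vanishing coordinates form a set of dimension $N-3$.

At infinity, for $c\neq0$, the leading form of $R$ is a product of distinct linear forms, with singular locus of dimension $N-3$. For $c=0$ the hypersurface is a cone, so infinity contributes nothing of larger dimension. Hence $R$ is irreducible.

Next write $\Gamma_\Omega=\sum_{i=0}^N\psi_i(y_i)$, where each $\psi_i$ grows at least quadratically. In a regular case $\sum_{i\ge2}y_i$ is not constant on $\sum_{i\ge2}y_i^{-1}=c$. Choose two generic points of this set with different sums. For large $y_0$, a change of $y_2$ by $O(y_0^{-2})$ extends each to a point of $R=0$. The difference between the two values of $y_1=-y_0+O(1)$ has a nonzero limit. So the difference between the two values of $\Gamma_\Omega$ is unbounded. ∎

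### 2.3 Necessary conditions

For a set of legs $J$, let $k_J$, $y_J$, $\omega_J$ be the corresponding sums. The system has a unique solution $u^\sigma=\sum_J\Phi^\sigma_J\prod_{i\in J}e_i$, summed over nonempty $J\subset\{1,\dots,N\}$, with $\Phi^\sigma_{\{i\}}=\delta_{\sigma\sigma_i}$. It is determined by
$$P^\sigma_J\Phi^\sigma_J=A^\sigma_J,\qquad P_J^\sigma=(1-\sigma k_J)\omega_J-k_J\qquad(|J|\ge2),$$
where $A_J^\sigma$ is the coefficient of $\prod_{i\in J}e_i$ in $f^\sigma$. For $J=\{1,\dots,N\}$ we drop the indices, so that $P=-\sigma R/(y_1\cdots y_N)$.

Iterating the recursion expresses the *amplitude* $A$ as a sum over trees with legs $0,\dots,N$. Each vertex contributes a symbol $V$. Each internal edge contributes a factor $1/P_J^\pm$, where $J$ is the set of legs that it separates from $0$. On $R=0$ we have $P_J^\pm=-P_{J'}^\mp$ for the complementary set $J'$, so either side of an edge may be used.

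**Lemma 2.** *Let $S$ be a higher symmetry. In a regular case, $A=0$ on $R=0$. For $N=2$, $V$ vanishes on every component of $R=0$ on which $\Gamma_\Omega\not\equiv0$, and the symbol of $S_2$ is $\Gamma_\Omega\Phi$.*

**Proof:** Multiply each $e_i$ by $\exp(\Omega_{\sigma_i}(k_i)\tau)$. Then $\partial_\tau(u,v)-S$ solves the linearization of (1) and has no terms linear in the $\varepsilon_i$. As $P_J^\pm\not\equiv0$, it vanishes.

Hence $\Gamma_\Omega\Phi$ is a polynomial in the $\Phi^\pm_J$ with $|J|<N$. Its coefficients are symbols of $S$, whose denominators are products of factors $1\pm k_J$. By (4) and Lemma 1, no such factor divides $R$. In a regular case $R$ involves all the $k_i$, so it does not divide $P_J^\pm$ for $|J|<N$. Thus $\Phi$ has no pole along the component in question, and $A=P\Phi$ vanishes there. ∎

### 2.4 Local symmetries

**Lemma 3.** *(a) If $\Omega_\pm$ are polynomials with $\Omega_\pm(\pm1)=0$, then every $S_N$ is a differential polynomial in $m,n$.*

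*(b) If (1) has no quadratic terms and has a higher symmetry, then for each odd $j\geq3$ it has a symmetry with linear symbols $(k\mp1)^j$. In particular it is integrable.*

**Proof:** Let $T=T_1+\dots+T_{N-1}$ consist of differential polynomials in $m,n$ and commute with $K$ below degree $N$. Then $(1-\sigma D)[K,T]^\sigma_N$ is a differential polynomial, with symbol $C$ say. The symbol of the next term is determined by
$$R\,T_N=\pm\,y_1\cdots y_N\,C.\tag{5}$$

In (a), the denominator of $S_N$ is coprime to $R$, as are the $y_i$. By (5) and induction, the symbol of $S_N$ is a polynomial divisible by $y_1\cdots y_N$. This is the assertion.

In (b) we must show at each step that $R$ divides $C$. For $N=2$ we have $C=0$. For $(N,c)=(3,0)$, $C$ is a multiple of $\sum_{i=0}^3 y_i^j$, which $R$ divides. In a regular case let $S$ be the given symmetry. The identity $[K,[S,T]]=[S,[K,T]]$ shows that $[S,T]$ vanishes below degree $N$, and then that $\Gamma_\omega[S,T]_N=\Gamma_\Omega[K,T]_N$. Now apply Lemma 1. ∎

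From now on, partial derivatives refer to the coordinates $u,v,m,n,m_x,n_x,\dots$. For $S$ as in (a), commutativity says that $(Y^+,Y^-)=(F,G)$ solves
$$D_\tau Y^\pm=(1\mp D)\,S^\pm_*(Y^+,Y^-),\tag{6}$$
where $S_*$ is the Fréchet derivative with respect to $m,n$. The operators $e^x\partial_u$ and $e^{-x}\partial_v$ commute with $D$, $D_\tau$ and $S_*$, so they map solutions of (6) to solutions. For every solution, $e^{\mp x}Y^\pm$ are conserved densities of $S$. We call a total $x$-derivative *exact*, and write $\equiv$ for equality modulo exact terms.

## 3 Classification theorems

### 3.1 A bound on the degree

**Theorem 1.** *Suppose that (1) has a higher symmetry. For $N\ge3$, each symbol $V$ vanishes wherever three of $y_0,\dots,y_N$ vanish. For $N\ge4$, the part of $f$ or $g$ of degree $N$ is either zero or contains a monomial of weight at least $N-1$. In particular, if all weights are at most $w$, then $f,g$ are polynomials of degree at most $\max(3,w+1)$.*

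**Proof:** *Step 1: a limit.* Consider a regular case and choose three legs, to be called *soft*. Give the other $y_i$ generic values with sum $c$, and pick nonzero $z_1,z_2,z_3$ with $\sum z_i^{-1}=0$. By the implicit function theorem, there is a curve in $R=0$ on which the soft coordinates are $\epsilon z_i+O(\epsilon^2)$ and the others tend to the chosen values as $\epsilon\to0$.

Suppose that an edge has soft legs on both sides. Then $\omega_J$ has exact order $\epsilon^{-1}$. If both sides also contain other legs, the limit of $k_J$ is generic. If not, one side consists of exactly two soft legs, and $k_J$ tends to an even integer. In both cases $1\mp k_J$ has a nonzero limit, so $1/P_J^\pm\to0$.

Suppose instead that one side $H$ of an edge has no soft legs. Then $\omega_H$ is non-constant for fixed $k_H$. The only possible exception is $|H|=2$ with $y_H=0$, which would require $N=4$ and $c=0$. So $P_H^\pm$ has a nonzero limit for generic values.

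Consequently only trees with all three soft legs at one vertex survive. By Lemma 2 their contributions sum to zero. One of them is the limit of $V$. Each of the others contains a symbol of lower degree evaluated at the same three soft legs.

*Step 2: equal signs.* If the soft legs have equal signs, the case $(N,c)=(3,0)$ does not occur. Step 1 and induction on $N\geq3$ then show that $V$ vanishes. For mixed signs the same induction works once we know that the two symbols with $(N,c)=(3,0)$ vanish at $y=0$. Call these values $\gamma_+$ (for $uuv$ in $f$) and $\gamma_-$ (for $uvv$ in $g$).

*Step 3: mixed signs.* Take $N=5$, $\sigma=+$ and $(\sigma_1,\dots,\sigma_5)=(+,+,+,-,-)$, so that $R=0$ is a cone. Replace a generic point $y$ of it by $\epsilon y$, and let $\epsilon\to0$. Then $V\to0$ by Step 2. Also $P_J^\pm\to\infty$ unless $\sum_J\sigma_i=\pm1$. In that case $|J|=3$ and
$$P_J^\pm=\pm p_J,\qquad p_J=y_J\sum_{i\in J}y_i^{-1}-1,$$
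which is independent of $\epsilon$. No tree has two such edges. Therefore
$$\gamma_+^2\sum_{J\text{ of type }++-}p_J^{-1}\;-\;\gamma_+\gamma_-\sum_{J\text{ of type }+--}p_J^{-1}=0$$
on the cone. Now make legs $1,2,4$ soft as in Step 1. Then $p_{\{1,2,4\}}\to-1$, while every other $p_J\to\infty$. Hence $\gamma_+=0$. Likewise $\gamma_-=0$, and the first assertion follows.

*Step 4: the weight.* Regard $V$ as a polynomial in $y_1,\dots,y_N$. Each of its monomials must involve at least $N-2$ of these variables. So if $\deg V\le N-2$, then
$$V=\sum_{i<j}c_{ij}\prod_{h\ne i,j}y_h.$$
On $y_0=y_i=y_j=0$ only the term with $c_{ij}$ remains, and for $N\ge4$ its product is not identically zero there. Hence $V=0$. ∎

### 3.2 Systems without quadratic terms

Introduce new variables by
$$u=e^{x+s}q,\qquad v=e^{-x-s}r,\qquad s=-t.\tag{7}$$
Then (1) becomes $q_{xs}=q+\hat f$, $r_{xs}=r+\hat g$, with $\hat f=e^{-x-s}f$ and $\hat g=-e^{x+s}g$. This system is autonomous precisely when (1) is invariant under $(u,v)\to(\lambda u,\lambda^{-1}v)$.

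**Theorem 2.** *Let (1) be non-triangular, of weight at most two and of arbitrary degree, with no quadratic terms. It has a higher symmetry if and only if it is one of the following, and it is then integrable:*
$$\hat f=(\alpha D+\beta)(qrq_x),\qquad \hat g=(\alpha D-\beta)(qrr_x);\tag{8}$$
$$\hat f=r(\alpha D+\beta)(qq_x),\qquad \hat g=q(\alpha D-\beta)(rr_x);\tag{9}$$
$$\hat f=\beta(rq_x-qr_x)q,\qquad \hat g=\beta(rq_x-qr_x)r;\tag{10}$$
$$\hat f=\alpha\big(qrq_{xx}+\tfrac12(qr)_xq_x\big),\qquad \hat g=\alpha\big(qrr_{xx}+\tfrac12(qr)_xr_x\big).\tag{11}$$

**Proof:** Higher symmetries are exhibited in Section 4, and Lemma 3(b) then gives integrability. Here we prove necessity.

By Theorem 1, $f,g$ are cubic. For $c\ne0$, Lemma 2 says that the quartic $R$ divides $V$, so $V=0$. For $c=0$ we have $V(0)=0$. With numerical subscripts denoting $x$-derivatives, it follows that
$$\hat f=qr(\alpha q_2+\beta q_1)+q^2(\epsilon r_2+\delta r_1)+\gamma rq_1^2+\kappa qq_1r_1,$$
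$$\hat g=qr(\tilde\alpha r_2+\tilde\beta r_1)+r^2(\tilde\epsilon q_2+\tilde\delta q_1)+\tilde\gamma qr_1^2+\tilde\kappa rq_1r_1 .$$

Take the symmetry $S$ of Lemma 3(b) with $j=3$. It is determined by its linear part, so it inherits the scaling invariance. In the variables (7) it has linear part $(q_3,r_3)$ and does not contain $q,r$ undifferentiated. We may therefore differentiate the analogue of (6) with respect to $q$ and $r$. This shows that $\hat f_q,\hat f_r,\hat g_q,\hat g_r$ are conserved densities of $S$. Differentiating twice shows that $S$ commutes with the linear flows
$$(\alpha q_1+\beta q,\ \tilde\alpha r_1+\tilde\beta r),\qquad(\epsilon r_1+\delta r,\ 0),\qquad(0,\ \tilde\epsilon q_1+\tilde\delta q).\tag{12}$$

The brackets of (12) with the $s$-flow have no linear terms, so they vanish by (R). The four quadratic densities are also conserved by the $s$-flow. To see this, represent densities of degree at least two by rational symbols on the hyperplane of zero total wave number. Both flows act on these, and the actions commute. The $s$-derivative of each of our densities is thus conserved by $S$, and it is purely quartic. It vanishes because the sum of the cubes of four wave numbers is not identically zero on that hyperplane.

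Since $\hat f\ne0$, invariance under the first flow in (12) gives $\tilde\alpha=\alpha$ and $\tilde\beta=-\beta$. With $\Lambda=\epsilon D+\delta$, invariance under the second means
$$\hat g|_{q=\Lambda r}=0,\qquad \hat f_{*,q}(\Lambda r)=\Lambda\hat g.\tag{13}$$
The first of these identities amounts to
$$\epsilon\tilde\epsilon=\epsilon\tilde\gamma=\epsilon(\alpha+\tilde\kappa)=0,\quad \delta(\alpha+\tilde\epsilon)+\epsilon\tilde\delta=0,\quad \epsilon\beta=\delta(\tilde\gamma+\tilde\kappa),\quad\delta(\tilde\delta-\beta)=0.$$
The coefficient of $rr_1q_2$ in the second gives $\epsilon(\alpha-2\tilde\epsilon-\tilde\kappa)=0$. If $\epsilon\neq0$, these equations force $\hat g=0$. Hence $\epsilon=0$, and similarly $\tilde\epsilon=0$.

Now $\hat f_r\equiv(\gamma-\alpha)q_1^2$. If $\gamma\ne\alpha$, then $q_1\hat f$ is exact. Its variational derivative with respect to $r$ is
$$(\alpha-2\kappa)qq_1q_2+(\beta-2\delta)qq_1^2-\delta q^2q_2+(\gamma-\kappa)q_1^3.$$
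Thus
$$\gamma\ne\alpha\quad\Longrightarrow\quad\beta=\delta=0,\quad\gamma=\kappa=\alpha/2.\tag{14}$$

Suppose that $\delta\ne0$. Then $\alpha=0$, $\tilde\delta=\beta$ and $\tilde\kappa=-\tilde\gamma$. The second identity in (13) gives $\delta=-\beta$, $\kappa=\tilde\gamma$ and $2\gamma+\kappa=\tilde\kappa$. By (14) $\gamma=0$, and we obtain (10). The case $\tilde\delta\ne0$ is symmetric.

Finally let $\delta=\tilde\delta=0$. Then $\hat f_q\equiv\beta rq_1+(\kappa-\alpha)q_1r_1$, and the same holds for $\hat g_r$ with $\tilde\kappa$ in place of $\kappa$. The $s$-derivative of the former is
$$\beta(r\hat f-q\hat g)+(\kappa-\alpha)(r_1\hat f+q_1\hat g).$$
The first bracket has weight at most two, whereas
$$r_1\hat f+q_1\hat g\equiv q_1r_1\big[(\gamma+\tilde\kappa-\alpha)rq_1+(\tilde\gamma+\kappa-\alpha)qr_1\big].$$
So either $\kappa=\tilde\kappa=\alpha$ or $\gamma+\tilde\kappa=\tilde\gamma+\kappa=\alpha$. If $\gamma=\tilde\gamma=\alpha$, these alternatives give (8) and (9). Otherwise (14), or its counterpart for $\tilde\gamma$, leads to (11). ∎

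**Remark 1.** The two cubic systems of [6] are (8) with $\beta=\alpha$ and (9) with $\beta=2\alpha$. They are exactly the members of our list for which all constant $u,v$ are solutions. So Theorem 3 of [6] needs an additional hypothesis. For instance, $f=-uvm$, $g=uvn$ is integrable and is not a rescaling of either system.

In the variables (7), several members are known. The case $\alpha=0$ of (8) is the Fokas–Lenells system [13]. The cases $\beta=0$ of (8) and (9) are the two-component short pulse [14] and modified short pulse [15] systems. Symplectically invariant systems of the form (10) appear in [16]. For $q=r$, (11) reduces to an equation listed in [9].

### 3.3 Systems with quadratic terms

**Theorem 3.** *Let (1) be non-triangular, of weight at most two and of arbitrary degree, with nonzero quadratic part. It has an even symmetry if and only if it is of the form (2) or (3).*

**Proof:** Sufficiency is shown in Section 4.1. Let $S$ be even. By subtracting a multiple of $(u_x,v_x)$ we may assume $\Omega(1)=0$, so that Section 2.4 applies. By Theorem 1, $f=f_2+f_3$ and $g=g_2+g_3$.

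The reflection $(x,t,u,v)\to(-x,-t,v,u)$ preserves the hypotheses. Each formula for $f$ below therefore has a mirror image for $-g$, obtained by $u\leftrightarrow v$, $m\leftrightarrow n$, $D\to-D$. We mark its parameters with tildes.

We shall use the following fact.

**(C)** *A conserved density $e^{jx}\rho$ of $S$ with $j\neq0$ is exact if its linear part is exact.*

Indeed, $\sum\Omega_{\sigma_i}(k_i)\not\equiv0$ on $\sum k_i=-j$ for $N\ge2$. For $N=2$ this holds because $\Omega$ has even degree and is not periodic. For $N\ge3$ it follows by taking a mixed second derivative. Hence (C) follows degree by degree.

*Step 1: quadratic terms.* The function $\Gamma_\Omega$ is unbounded on the lines $k_1+k_2=2$ and $k=2$ in (4). It is also unbounded on the cubic curve in (4), along the branch $l_1\to\infty$, $l_2\to-2/3$. By Lemma 2, with $U=u+m=(2-D)u$,
$$f_2=(a_0+aD)(um)+(a_2v+a_3n)U+bvU_x .$$
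Put $\phi=a_2+b$ and $B(k,l)=a_2+a_3(1+l)+bk$. Then $\Phi^+_{vv}=0$ and
$$\Phi^+_{uu}=-\big(a_0+a(k_1+k_2)\big)\frac{(1-k_1)(1-k_2)}{k_1k_2},\qquad \Phi^+_{uv}=-B(k,l)\frac{(1-k)(1+l)}{l(k+l)}.\tag{15}$$

*Step 2: cubic terms.* By Step 1, the solution $e^{2x}(F_{uu},G_{uu})$ of (6) has no constant term, so it is linear. It vanishes, because $\Omega_\sigma(k)\not\equiv\Omega_{\sigma'}(k+2)$ for all signs. Likewise $F_{vv}=G_{vv}=0$.

By (C), the density $e^{-2x}F_v$ is exact. The quadratic part of $F_v$ is therefore $(2-D)$ applied to a combination of $u^2$, $um$ and $un$. This gives
$$f_3=v(\alpha D+\mu-2\alpha)(um)+\theta v(2-D)(un)+u(h_1m^2+\kappa mn+h_2n^2).$$

The solution $(F_{uv},G_{uv})$ of (6) corresponds to an affine vector field $X$ commuting with $S$, where
$$X^+=\phi+\alpha u_x+(\mu-\alpha)u+\theta n.$$
The bracket $[X,K]$ commutes with $S$ and has no constant term, so its linear part is diagonal. Up to sign, the part of $(1-D)[X,K]^+$ that is linear in $v$ is $2\theta v_{xx}+2\phi(a_2v+a_3n)$. Hence
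$$\theta=0,\qquad\phi a_2=\phi a_3=0.\tag{16}$$

*Step 3: the amplitude for $uvv$ in $f$.* With $L=l_1+l_2$, this is
$$\begin{aligned}A={}&\sum_{(i,j)=(1,2),(2,1)}(2-k-l_i)B(k+l_i,l_j)\Phi^+_{uv}(k,l_i)\\&-(2-k)B(k,L)(\tilde a_0-\tilde aL)\frac{(1+l_1)(1+l_2)}{l_1l_2}+2h_2(1+l_1)(1+l_2).\end{aligned}$$
It vanishes on $R=0$, which contains the line $k=2$, $l_{1,2}=-1\pm z$. On this line its residue at $z=-1$ is $B(0,0)B(2,-2)=\phi^2-(a_3-b)^2$. Together with (16), this gives
$$\phi\in\{0,b\},\qquad B(k,l)=bk+(b-\phi)l.\tag{17}$$
Next let $k\to\infty$ on $R=0$, so that $\sum(1+l_i)/l_i=O(k^{-2})$. Then
$$A=-b(2+L)\big(b-\tilde a+\tilde a_0/L\big)k^2+O(k).$$
Since $L$ is not constant on the limiting curve,
$$b(\tilde a-b)=b\tilde a_0=0.\tag{18}$$

*Step 4: two densities.* Modulo constants and exact terms, the conserved densities $F_u$ and $-G_v$ have the form
$$\rho=\lambda_1m+\lambda_2n+\lambda_3vm+\lambda_4mn,$$
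apart from terms in $m^2,n^2$ with coefficients $h_i$ or $\tilde h_i$. The vector $\lambda$ is respectively
$$(a_0+a,\ b,\ \mu,\ \kappa-\alpha)\quad\text{or}\quad(\tilde b,\ \tilde a_0+\tilde a,\ \tilde\mu,\ \tilde\kappa-\tilde\alpha).\tag{19}$$
If $(\lambda_1,\lambda_2)\neq0$, conservation in degree one requires $\Omega(0)=0$. In degree two we use $S_2=\Gamma_\Omega\Phi$ and (15). For the first density, the $uu$ and $uv$ symbols of its $\tau$-derivative at wave numbers $(k,-k)$ are
$$\big(\Omega(k)+\Omega(-k)\big)(1-k^2)(\lambda_1a_0k^{-2}+2h_1),\qquad\big(\Omega'(k)-\Omega'(0)\big)(1-k)^2(\lambda_1\phi-\lambda_2\tilde\phi).$$
The $vv$ terms and the second density are treated in the same way. So all $h_i,\tilde h_i$ vanish, and both vectors (19) satisfy
$$\lambda_1a_0=\lambda_2\tilde a_0=0,\qquad\lambda_1\phi=\lambda_2\tilde\phi.\tag{20}$$
In particular, $a=\tilde b$ implies $a_0=0$.

*Step 5: a third density.* We now have
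$$F_u=1+(a+\alpha v)m_x+\big(a_0+a+(\mu-\alpha)v+\kappa n\big)m+\phi v+(b-\phi)n,$$
$$G_u=(2+D)\chi,\qquad\chi=(\tilde b+\tilde\alpha v)n-\tilde\phi v-\tfrac12\tilde\mu v^2 .$$
By (6), the formulae $E(m)=e^xF_u$, $E(v)=e^x\chi$ define a derivation on functions independent of $u$ that commutes with $D$ and $D_\tau$. Neither $\rho$ nor its flux depends on $u$, so $E(\rho)$ is conserved.

By (20), the linear part of $E(\rho)$ is $\equiv\lambda_3e^xv$. Hence $E(\rho)+\lambda_3e^xG$ is exact, by (C). Since $e^xu(2+D)\chi\equiv e^xm\chi$, this density is $\equiv e^x(mZ+Z_0)$, where $Z,Z_0$ depend only on $v$ and its derivatives. Exactness forces $Z=0$. With $Y=\lambda_1+\lambda_3v+\lambda_4n$, we find
$$\begin{aligned}Z={}&-(a+\alpha v)DY+Y\big(a_0+(\mu-\alpha)v+(\kappa-\alpha)n\big)+\lambda_4(2+D)\chi\\&+\lambda_3\big[2\chi-(\tilde b-\tilde\phi)(v+n)-\tilde\kappa vn\big].\end{aligned}$$
The coefficient of $v^2$ is $\lambda_3(\mu-\tilde\mu)$. Using both vectors (19), we get $\tilde\mu=\mu=\lambda_3$. The coefficients of $n_x$, $vn_x$, $n^2$, and then those of $vn$, $n$, $v$, give
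$$\lambda_4(\tilde b-a)=\lambda_4(\tilde\alpha-\alpha)=\lambda_4\kappa=0,\tag{21}$$
$$\mu(\kappa-\tilde\kappa-2\alpha+2\tilde\alpha)=0,\tag{22}$$
$$\mu(\tilde b+\tilde\phi-a)+\lambda_1(\kappa-\alpha)+\lambda_4(a_0+2\tilde b-\tilde\phi)=0,\tag{23}$$
$$\mu(a_0+a-\tilde b-\tilde\phi)+\lambda_1(\mu-\alpha)-\lambda_4\tilde\phi=0.\tag{24}$$

*Step 6: solution.* We use these equations together with their mirror images.

(i) Suppose that $\lambda_4\ne0$ for one of the vectors (19). By (21), $a=\tilde b$, $\tilde a=b$, $\kappa=\tilde\kappa=0$ and $\tilde\alpha=\alpha\ne0$. Thus $a_0=\tilde a_0=0$, and (23) reads $(\mu+\alpha)\tilde\phi=3\alpha a$. With (17), this gives $\tilde\phi=a$ and $a(\mu-2\alpha)=0$. Similarly $\phi=b$ and $b(\mu-2\alpha)=0$. As the quadratic part is nonzero, $\mu=2\alpha$, and we have (3).

(ii) Suppose that $\kappa=\alpha$, $\tilde\kappa=\tilde\alpha$ and $\mu\ne0$. Then (22) gives $\tilde\alpha=\alpha$, and (23) gives $a=\tilde b+\tilde\phi$. By (17) and (18), $\tilde\phi=0$, so $a=\tilde b$ and $a_0=0$. Now (24) reads $a(\mu-\alpha)=0$. Together with the mirror equations this gives $\mu=\alpha$, and we have (2).

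(iii) Suppose that $\kappa=\alpha$, $\tilde\kappa=\tilde\alpha$ and $\mu=0$. If $\alpha\ne0$, then (24) gives $\tilde b=0$. Non-triangularity then requires $\tilde\alpha\ne0$, and so $b=0$. In that case $X=(\alpha(u_x-u),\tilde\alpha(v_x+v))$ commutes with $K$ by (R). This forces $f_2=g_2=0$, a contradiction.

Hence $\alpha=\tilde\alpha=0$, and non-triangularity means $b\tilde b\neq0$. By (18), $a=\tilde b$, $\tilde a=b$ and $a_0=\tilde a_0=0$. By (17) and (20), $(\phi,\tilde\phi)$ is $(0,0)$ or $(b,a)$. These are (2) and (3) with $\alpha=0$. ∎

## 4 Symmetries, reciprocal links and a quintic system

In each case below, $W$ denotes the coefficient of the highest $x$-derivatives. We write $\nabla=D_t-WD$, or $\nabla=D_s-WD$ in the variables (7).

### 4.1 The two mixed families

It is shown in [6, Section 4.2] that (2) and (3) are Hamiltonian in the variables $m,n$, with the respective operators
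$$\begin{pmatrix}0&D-D^2\\D+D^2&0\end{pmatrix},\qquad\begin{pmatrix}0&D-1\\D+1&0\end{pmatrix}.$$
So conserved densities generate symmetries. In both cases $W=au+bv+\alpha uv$.

For (2), put $\ell=1+am+bn$. Then
$$\nabla\ell=W_x\ell+(2ab-\alpha)(uv)_x,\qquad\nabla(mn)=2W_xmn+\ell(uv)_x .$$
It follows that
$$H=\frac{2mn}{\ell+\sqrt{\ell^2+2(\alpha-2ab)mn}}$$
satisfies $H_t=(WH+uv)_x$. The resulting symmetry is $(DH_n,DH_m)$.

For (3), put $\varrho(m,n)=1+am+bn+\alpha mn$. Then $\nabla m=u_x\varrho(m,v)$ and $\nabla n=v_x\varrho(u,n)$. Therefore
$$(n_xF-m_xG)/\varrho^2=D(u_xv_x/\varrho),\qquad\varrho=\varrho(m,n).$$
So $n_x\int_0^m\varrho^{-2}\,dm$ is a conserved density, and it generates $\varrho^{-2}(m_x,n_x)$.

Both symmetries have linear part $(m_x,n_x)$, so they are even, with $\Omega=k-k^2$. This completes the proof of Theorem 3.

### 4.2 The cubic systems

For $a=b=0$, the change (7) turns (2) and (3) into (8) with $\beta=\alpha$ and (9) with $\beta=2\alpha$, after reversing the sign of $\alpha$. The scaling $(x,s)\to(\lambda x,s/\lambda)$ then reaches all parameters with $\alpha\beta\neq0$. Up to a constant factor and a translation, the symmetries above become
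$$\big(D(q_1/\varrho),\,-D(r_1/\varrho)\big)+\frac\beta\alpha(\varrho^{-1}-1)(q_1,r_1),\qquad\varrho=\sqrt{1+2\alpha q_1r_1},$$
$$\varrho^{-2}(q_2,-r_2)+\frac\beta{2\alpha}(\varrho^{-2}-1)(q_1,r_1),\qquad\varrho=1+\alpha q_1r_1 .$$
Their homogeneous parts are polynomial in $\alpha,\beta$, so they are symmetries for all values of the parameters. At $\alpha=0$ both reduce to
$$(q_2-\beta q_1^2r_1,\ -r_2-\beta q_1r_1^2).\tag{25}$$

For (10), put $\mathbf q=(q,r)$ and $w_{ij}=\beta(r_iq_j-q_ir_j)$, so that $\mathbf q_{xs}=(1+w_{01})\mathbf q$. Then $D_sw_{12}=w_{02}$. For $S=\mathbf q_3-3w_{12}\mathbf q_1$ we obtain
$$D_sS=(1+w_{01})(\mathbf q_2-3w_{12}\mathbf q)-w_{02}\mathbf q_1+(w_{12}+w_{03})\mathbf q,$$
$$DD_sS=(1+w_{01})S+(w_{04}-w_{13}-3w_{13}w_{01}-3w_{12}w_{02})\mathbf q .$$
The last line is the linearized equation, so $S$ is a symmetry.

For (11) we use a reciprocal transformation. In general, if $\nabla\varrho=W_x\varrho$, we may set
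$$dX=\varrho\,(dx+W\,ds),\quad T=s,\qquad\text{so that}\quad D_X=\varrho^{-1}D,\quad D_T=\nabla.\tag{26}$$
Suppose that a local flow at fixed $X,T$ preserves the equations for $x_X,q_X,r_X$ and for $D_T(q_x,r_x)$, and that $x_\tau$ depends only on derivatives of $q,r$. Then it also preserves $x_T=-W$, because the defect is local, has no constant term and is annihilated by $D_X$. Hence $\mathbf q_\tau-x_\tau\mathbf q_x$ is a symmetry of the original system.

Choose the scalar product with $\mathbf q^T\mathbf q=\alpha qr=W$, and adjoin a unit vector $\mathbf e$ orthogonal to the $\mathbf q$-plane. The quantity $\varrho=1+\mathbf q_x^T\mathbf q_x$ satisfies $\nabla\varrho=W_x\varrho$. Put
$$\mathbf n=\varrho^{-1/2}(\mathbf e+\mathbf q_x),\qquad\Pi=\mathbf n\mathbf n^T,\qquad\mathcal E=\mathbf e\mathbf e^T,\qquad Q=\mathbf q\mathbf e^T-\mathbf e\mathbf q^T .$$
Then (11) becomes
$$\mathbf n_T=Q\mathbf n,\qquad (x\mathbf e+\mathbf q)_X=\Pi\mathbf e,$$
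and in particular $Q_X=[\Pi,\mathcal E]$. With $h=\mathbf n_X^T\mathbf n_X$, define
$$\mathbf n_\tau=\mathbf n_{XXX}+\tfrac32h_X\mathbf n+3h\mathbf n_X,\qquad(x\mathbf e+\mathbf q)_\tau=M\mathbf e,\qquad M=\Pi_{XX}-3\mathbf n_X\mathbf n_X^T+3h\Pi .$$
The $X$-equations are preserved because $\Pi_\tau=M_X$. For the $T$-equation, put $\nu=\mathbf e^T\mathbf n$. Then $h_T=-2\nu\nu_X$ and
$$(D_T-Q)\mathbf n_{XXX}=[\Pi_{XX},\mathcal E]\mathbf n+3(\nu\nu_X\mathbf n)_X .$$
It follows that
$$(D_T-Q)\mathbf n_\tau=[\Pi_{XX}+3h\Pi,\mathcal E]\mathbf n-3\nu\nu_X\mathbf n_X=[M,\mathcal E]\mathbf n=Q_\tau\mathbf n,$$
as required. The resulting symmetry has linear part $\mathbf q_{xxx}$.

All these symmetries are invariant under $(q,r)\to(\lambda q,\lambda^{-1}r)$, so (7) turns them into higher symmetries of (1). This completes the proof of Theorem 2.

### 4.3 A quintic system

**Theorem 4.** *The system*
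$$m_t=u_x-m^2n+w(m_x-m),\qquad n_t=v_x+mn^2+w(n_x+n),\qquad w=un+vm+m^2n^2,\tag{27}$$
*is integrable. If its quintic terms are deleted, the resulting system has no higher symmetry.*

**Proof:** In the variables (7), with $\xi=q_x$ and $\eta=r_x$, the system is
$$\nabla\xi=q-\xi^2\eta,\qquad\nabla\eta=r+\xi\eta^2,\qquad W=r\xi-q\eta-\xi^2\eta^2 .$$
Let $\varrho=1+\eta\xi_x-\xi\eta_x$. Using $\nabla D=D\nabla+W_xD$, we get
$$\nabla\varrho-W_x(\varrho-1)=r\xi_x-q\eta_x-(\xi^2\eta^2)_x=W_x .$$
So (26) applies, with $x_X=1+\xi\eta_X-\eta\xi_X$. Since $q=\xi_T+\xi^2\eta$ and $r=\eta_T-\xi\eta^2$, the relations $q_X=\xi x_X$, $r_X=\eta x_X$ become
$$\xi_{XT}=\xi-3\xi\eta\xi_X,\qquad\eta_{XT}=\eta+3\xi\eta\eta_X .$$
This is the Fokas–Lenells system. By (25) it has the symmetry
$$\xi_\tau=\xi_{XX}+3\xi_X^2\eta_X,\qquad \eta_\tau=-\eta_{XX}+3\xi_X\eta_X^2.$$
The flow extends locally to $x,q,r$ by
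$$x_\tau=\xi\eta_\tau-\eta\xi_\tau+2\xi_X\eta_X,\qquad q_\tau=D_T\xi_\tau+(\xi^2\eta)_\tau,\qquad r_\tau=D_T\eta_\tau-(\xi\eta^2)_\tau .$$
We obtain a scaling-invariant symmetry with linear part $(q_{xx},-r_{xx})$. By Lemma 3(b), (27) is integrable.

Deleting the quintic terms changes the amplitude for $uuuvv$ in $f$ by a nonzero multiple of $y_1\cdots y_5(y_1+y_2+y_3)$. The irreducible polynomial $R$ does not divide this. By Lemma 2, the truncated system has no higher symmetry. ∎

Setting either field to zero makes (27) linear, so reductions of the kind invoked in [7] cannot detect it.

**Remark 2.** The weight $N-1$ in Theorem 1 is attained for every odd $N$. Take the Pohlmeyer–Lund–Regge system in the form $\mathbf q_{xs}=h\mathbf q$, where $h=\sqrt{1+q_1r_1}$. It has the symmetry $S=(hq_2-h_xq_1,\ h_xr_1-hr_2)$, as one checks by differentiating $D_sS^+=q_1+\tfrac12q(r_1q_2-q_1r_2)$.

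**Remark 3.** The degree cannot be bounded in terms of the differential order alone. In (3), $G$ does not contain $m$. The invertible substitution $u\to u+n^j$, $j\ge2$, therefore gives another system (1) of second order, since the terms in $n_{xx}$ cancel. It has a higher symmetry, and in the non-triangular case its degree grows with $j$.

## 5 Conclusions

For the systems (1), a single higher symmetry bounds the degree of the nonlinearity in terms of its weight. At each fixed weight, the classification thus involves only finitely many coefficients. In weight two we have solved it for non-triangular systems without quadratic terms, and for those with quadratic terms and an even symmetry.

Two problems remain open. In weight two, we have not classified systems that have quadratic terms and a higher symmetry but no even one, although Theorem 1 shows that they are at most cubic. In higher weight we give no list, and (27) shows that any such list must go beyond degree three.
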